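\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\stat}{\OPT_{\mathrm{static}}}
\newcommand{\dyn}{\OPT_{\mathrm{dynamic}}}
\newcommand{\dkt}{d_{\mathrm{KT}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} \emph{#2}\medskip}

\title{Tight Bounds for Online Min-Sum Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online Min-Sum Set Cover, an algorithm keeps $n$ elements in a list and receives sets of at most $r$ elements. It pays for the position of the first element of each set and for every swap of adjacent elements.

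Against the best static list, we show that the deterministic competitive ratio is exactly $2r$ as $n\to\infty$, and that a polynomial-time algorithm attains it. The previous bounds were $r+1$ and $5r+2$.

Against the dynamic optimum, Fotakis et al.\ (ICALP 2020) conjectured that the ratio is $O(r)$, while the best known algorithms are $O(r^2)$-competitive. We disprove the conjecture by showing that the deterministic ratio is $\Theta(\min\{r^2,n\})$. For large $n$, the $\Omega(r^2)$ lower bound holds even for randomized algorithms against an oblivious adversary, where no superconstant lower bound was known. Finally, we give a randomized $O(\log^2 n)$-competitive algorithm for requests of any size. For all $n$ and $r$, the randomized ratio is then $\lambda^2$ up to a factor $O(\log^2\lambda)$, where $\lambda=\min\{r,\log n\}$.
\end{abstract}

\section{Introduction}

An instance of Min-Sum Set Cover (MSSC) consists of a universe $U$ of $n$ elements and nonempty sets $S_1,\dots,S_m\subseteq U$. For a permutation $\pi$ of $U$, let $\pi(S)$ be the smallest position occupied by an element of $S$. One seeks a permutation minimizing $\sum_t\pi(S_t)$. The greedy algorithm gives a $4$-approximation, and improving on this is NP-hard~\cite{FLT04}.

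\paragraph{Online Min-Sum Set Cover.} Fotakis, Kavouras, Koumoutsos, Skoulakis and Vardas~\cite{FKKSV20} introduced the online version, as a model for ranking items for a stream of users who each want to find one item they like. Starting from a given $\pi_0$, the algorithm chooses $\pi_t$ before it sees the request $S_t$. It pays the \emph{access cost} $\pi_t(S_t)$ and the \emph{moving cost} $\dkt(\pi_{t-1},\pi_t)$, the number of adjacent swaps needed to turn $\pi_{t-1}$ into $\pi_t$. Requests have at most $r$ elements. The case $r=1$ is list update~\cite{ST85}.

\paragraph{Benchmarks.} The \emph{static} optimum $\stat=\min_\pi\sum_t\pi(S_t)$ uses one permutation throughout. The \emph{dynamic} optimum $\dyn$ is the least total access and moving cost of any sequence of permutations starting from $\pi_0$.

\paragraph{Previous Work.} For the static problem, \cite{FKKSV20} proved that the deterministic competitive ratio lies between $(r+1)(1-\frac r{n+1})$ and $5r+2$. Their algorithm takes exponential time. Basiak, Bienkowski and Tatarczuk~\cite{BBT23} later obtained $O(r)$ in polynomial time, with a larger constant. With randomization and exponential time, the ratio is $1+\eps$~\cite{BB00,FKKSV20}.

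For the dynamic problem, \cite{FKKSV20} gave an upper bound of $O(r^{3/2}\sqrt n)$ and conjectured that $O(r)$ is achievable. Bienkowski and Mucha~\cite{BM23} removed the dependence on $n$ with a randomized $O(r^2)$-competitive algorithm. They left the remaining gaps open and noted that no superconstant randomized lower bound was known. The ratio $O(r^2)$ was then achieved deterministically in~\cite{BBT23}, where it was also shown to be optimal for a restricted class of algorithms. The general deterministic lower bound stayed at $\Omega(r)$.

\subsection{Our Results}

We first determine the constant in the static problem.

\begin{theorem}\label{thm:slb}
For every $r\ge1$, every $\eps>0$ and all sufficiently large $n$, no deterministic algorithm is $(2r-\eps)$-competitive against the static optimum, even if its moves are free.
\end{theorem}

\begin{theorem}\label{thm:sub}
For all $n$ and $r$, there is a deterministic polynomial-time algorithm that is $2r$-competitive against the static optimum.
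\end{theorem}

A factor $2r$ already appears in the rounding step of~\cite{FKKSV20}, and Fotakis, Lianeas, Piliouras and Skoulakis~\cite{FLPS20} achieve $2r+\eps$ in polynomial time when moves are free. Theorem~\ref{thm:sub} builds on both papers and shows that paying for moves loses nothing. Theorem~\ref{thm:slb} shows that this factor cannot be avoided.

\paragraph{Dynamic Min-Sum Set Cover.} Our next result refutes the conjecture of~\cite{FKKSV20}.

\begin{theorem}\label{thm:dlb}
For $r\le n/4$, every deterministic algorithm has competitive ratio at least $\min\{r^2,n\}/40$ against the dynamic optimum.
\end{theorem}

The adversary in this theorem watches the algorithm's list, so one might expect randomization to help. For large $n$, it gains at most a constant factor.

\begin{theorem}\label{thm:rlb}
Against the dynamic optimum and an oblivious adversary, every randomized algorithm has competitive ratio
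\begin{enumerate}[(a)]
\item $\Omega(r^2)$, if $n\ge r^{2r^2}$;
\item $\Omega(\lambda^2/\log^2\lambda)$, for all $n$ and $r$ with $\lambda=\min\{r,\log n\}\ge2$.
\end{enumerate}
\end{theorem}

Part (a) cannot hold unless $n$ is exponential in $r$, by our last theorem.

\begin{theorem}\label{thm:rub}
There is a randomized polynomial-time algorithm that is $O(\log^2n)$-competitive against the dynamic optimum, for requests of arbitrary size.
\end{theorem}

Never moving is $n$-competitive, and the algorithm of~\cite{BBT23} is $O(r^2)$-competitive. Combining these two facts with our theorems gives the following.

\begin{corollary}
For $r\le n$, the deterministic competitive ratio of dynamic online MSSC is $\Theta(\min\{r^2,n\})$. The randomized ratio is $\Theta(r^2)$ when $n\ge r^{2r^2}$, and in general it lies between $\Omega(\lambda^2/\log^2\lambda)$ and $O(\lambda^2)$.
\end{corollary}

Theorems~\ref{thm:slb}, \ref{thm:dlb} and~\ref{thm:rlb}(a) use only requests of size exactly $r$. They therefore apply to the $r$-uniform model of~\cite{FKKSV20} as well.

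\subsection{Further Related Work}

\paragraph{Multistage MSSC.} Fotakis, Kostopanagiotis, Nakos, Piliouras and Skoulakis~\cite{FKNPS21} approximate $\dyn$ offline within $O(r^2)$ and within $O(\log^2n)$, by rounding a linear program. Theorem~\ref{thm:rub} uses their randomized rounding. The new ingredient is an online fractional algorithm that loses only a constant factor.

\paragraph{Lower Bounds for Online Covering.} Strong lower bounds for computationally unbounded randomized algorithms were recently proved for online set cover by Doron-Arad and Naor~\cite{DN26} and by Levin~\cite{Lev26}. Two ideas in our proof of Theorem~\ref{thm:rlb} appear in this line of work. Batches of requests that force the purchase of a candidate solution are used in~\cite{DN26}. Hoppenworth, Long, Mahabadi and Tarnawski~\cite{HLMT26}, in their lower bound for online directed Steiner network, reveal a hidden low-degree polynomial point by point and apply a Johnson-type bound on the lines through each point. In our setting the requests must be small, and the algorithm may undo its decisions. Moreover, covering alone can give only a factor $r$, since online covering with $r$ options per request is $r$-competitive. Our second factor $r$ comes from the order in which the requests are scheduled.

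\subsection{Preliminaries}

\paragraph{Notation.} We write $\pi[e]$ for the position of $e$ in $\pi$, $x(S)=\sum_{e\in S}x_e$ for a vector $x$, and $y^+=\max\{y,0\}$. An algorithm is \emph{$c$-competitive} if, on every fixed request sequence, its expected cost is at most $c$ times the benchmark plus a term depending only on $n$ and $r$.

\paragraph{Moving Elements Forward.} An adjacent swap advances exactly one element, by one position. We use this in the following form.
\begin{quote}
$(\star)$ If each of $k$ elements is, at some moment of a time interval, at least $\theta$ positions ahead of where it began the interval, then the moving cost in that interval is at least $k\theta$.
\end{quote}

\section{A Lower Bound on the Deterministic Competitive Ratio}

\restate{thm:slb}{For every $r\ge1$, every $\eps>0$ and all sufficiently large $n$, no deterministic algorithm is $(2r-\eps)$-competitive against the static optimum, even if its moves are free.}

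The bound of~\cite{FKKSV20} compares the algorithm with a uniformly random permutation, in which the first of $r$ elements is at position about $n/(r+1)$. We instead use a distribution in which suitable sets of $r$ elements are negatively correlated. Almost always, one of them lands in the first $n/r$ positions, and so its expected position is about $n/(2r)$. Concentration of measure provides such a set inside any constant fraction of the universe, as in integrality gap constructions for vertex cover~\cite{KG98}.

Fix $0<\eps<1/5$. Let $N=\lceil r^4/\eps^3\rceil$, $V=\mathbb Z_r^N$ and $M=|V|$.

\begin{lemma}\label{lem:orbit}
Every $A\subseteq V$ with $|A|\ge\eps M$ contains points $y^0,\dots,y^{r-1}$, not necessarily distinct, such that for all but at most $\eps N/r$ coordinates $i$ we have $y^j_i=0$ for some $j$.
\end{lemma}

\begin{proof}
Let $h(x)$ be the Hamming distance from a uniformly random $x\in V$ to $A$. Changing one coordinate changes $h$ by at most $1$, so $\mathrm{Var}(h)\le N$ by the Efron--Stein inequality~\cite[Theorem~3.1]{BLM13}. Since $\Pr[h=0]\ge\eps$, we also have $\mathrm{Var}(h)\ge\eps(\E h)^2$. Hence $\E h\le\sqrt{N/\eps}\le\eps N/r^2$.

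Let $\mathbf 1$ be the all-ones vector. By averaging, some $x$ satisfies $\sum_{j=0}^{r-1}h(x+j\mathbf 1)\le\eps N/r$. Let $y^j$ be a point of $A$ nearest to $x+j\mathbf 1$. In all but $\eps N/r$ coordinates $i$, we have $y_i^j=x_i+j$ for every $j$, and one of these $r$ values is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slb}]
Let $n\ge M/\eps$. For each $x\in V$, give \emph{type} $x$ to $\lfloor n/M\rfloor$ elements. Fewer than $M\le\eps n$ elements remain without a type. Define a distribution $\delta$ on permutations as follows. Pick a uniformly random coordinate $i$. List the elements whose type has $x_i=0$ in uniformly random order, and then list the rest. The first group has at most $n/r$ elements.

At step $t$, consider the last $\lceil2\eps n\rceil$ elements of $\pi_t$. At least $\eps n$ of them have a type, so at least $\eps M$ different types occur. Apply Lemma~\ref{lem:orbit} to these types. The adversary requests a set $S_t$ of $r$ elements from this suffix in which all of the types $y^0,\dots,y^{r-1}$ occur. The algorithm pays more than $(1-2\eps)n$.

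With probability at least $1-\eps/r$ over $i$, the set $S_t$ meets the first group. Using $r\le M\le\eps n$,
\[
\E_{\pi\sim\delta}[\pi(S_t)]\le\frac{n/r+1}{2}+\frac\eps r\cdot n\le(1+3\eps)\frac n{2r}.
\]
Thus $\stat\le(1+3\eps)mn/(2r)$ after $m$ steps. Letting $m\to\infty$, the ratio is at least $2r\frac{1-2\eps}{1+3\eps}\ge2r(1-5\eps)$. Rescaling $\eps$ completes the proof.
\end{proof}

\section{An Algorithm with Optimal Competitive Ratio}

\restate{thm:sub}{For all $n$ and $r$, there is a deterministic polynomial-time algorithm that is $2r$-competitive against the static optimum.}

The proof has three steps.
\begin{enumerate}
\item We relax permutations to a convex set, essentially as in~\cite{FLPS20}.
\item We round a fractional point by sorting. The rounding loses a factor $2r$, but leaves a slack of $r/2$ per request.
\item We run an online learning algorithm and, as in~\cite{FKKSV20}, change the permutation only rarely. The slack pays for both the regret and the moves.
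\end{enumerate}

\subsection{The Relaxation}

Let $X$ be the set of tuples $a=(a_1,\dots,a_n)$ of probability distributions on $U$. For $i>n$, let $a_i$ be uniform. For real $s\ge0$, put $u_e(s)=\sum_{1\le i\le s}a_i(e)$ and $u_S=\sum_{e\in S}u_e$, and define
\[
f_S(a)=\int_0^\infty(1-u_S(s))^+\,ds=\sum_{k\ge0}(1-u_S(k))^+ .
\]
The term $k=0$ equals $1$, and the terms with $k\ge2n$ vanish. If $a_i$ is the point mass on the $i$th element of $\pi$ for each $i\le n$, then $f_S(a)=\pi(S)$.

The function $f_S$ is convex. One subgradient has entry $-|\{k\ge i:u_S(k)<1\}|$ at $(i,e)$ for $e\in S$, and entry $0$ for $e\notin S$. It is integral and has Euclidean norm at most $2n^2$.

\subsection{Rounding}

Given $a\in X$, let $b_e(T)=\frac1T\int_0^Tu_e(s)\,ds$. This function is continuous and nondecreasing in $T$, with $b_e(1)=0$ and $b_e(4n)\ge1/2$. Let $\kappa(e)$ be the least $T$ with $b_e(T)\ge1/(2r)$. Let $\rho_a$ list the elements in nondecreasing order of $\kappa$.

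\begin{lemma}\label{lem:round}
Every request $S$ satisfies $\rho_a(S)\le2r f_S(a)-r/2$.
\end{lemma}

\begin{proof}
Let $T=2f_S(a)\ge2$. Then
\[
\frac T2=f_S(a)\ge\int_0^T(1-u_S(s))\,ds=T-T\sum_{e\in S}b_e(T).
\]
So some $e\in S$ has $b_e(T)\ge1/(2r)$, that is, $\kappa(e)\le T$. Every element $e'$ preceding $e$ also has $\kappa(e')\le T$, and hence $b_{e'}(T)\ge1/(2r)$. If $\phi$ denotes the fractional part of $T$, it follows that
\[
\rho_a(S)\le2r\sum_{e'\in U}b_{e'}(T)=\frac{2r}T\int_0^T\lfloor s\rfloor\,ds
=\frac rT\big(T(T-1)+\phi(1-\phi)\big)\le rT-\frac r2.\qedhere
\]
\end{proof}

\subsection{The Algorithm}

Cut the request sequence into blocks of $2n^2$ requests, and let $\eta=1/(64n^6)$. Throughout block $k$, use the permutation $\rho_{a^k}$, where
\[
a^k=\arg\min_{a\in X}\ \langle g^1+\dots+g^{k-1},a\rangle+\frac{\|a\|_2^2}{2\eta}
\]
and $g^k$ is the sum, over the requests $S_t$ of block $k$, of the above subgradients of $f_{S_t}$ at $a^k$.

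Computing $a^k$ takes $n$ projections onto a simplex. Each $\kappa(e)$ is a root of a piecewise linear function with $O(n)$ pieces. So step $t$ takes time polynomial in $n$ and $\log t$.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
The standard bound for follow-the-regularized-leader~\cite[Theorem~2.11]{Sha12} states that, for all $a\in X$,
\[
\sum_k\langle g^k,a^k-a\rangle\le\frac{\|a\|_2^2}{2\eta}+\eta\sum_k\|g^k\|_2^2 .
\]
A block with $\ell\le2n^2$ requests has $\|g^k\|_2^2\le4n^4\ell^2\le8n^6\ell$. Take $a$ to be the optimal static permutation, so that $\|a\|_2^2=n$. By convexity, the total fractional cost of the points $a^k$ is at most $\stat+32n^7+m/8$.

There are at most $m/(2n^2)+1$ blocks, and each begins with a move of cost at most $n^2/2$. By Lemma~\ref{lem:round}, the total cost is at most
\[
2r\Big(\stat+32n^7+\frac m8\Big)-\frac{rm}2+\frac m4+\frac{n^2}2\le2r\cdot\stat+65rn^7.\qedhere
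\]
\end{proof}

\section{Lower Bounds for Dynamic Online Min-Sum Set Cover}

Both lower bounds combine two effects. The online algorithm has to handle $\Omega(r)$ elements for each element that the offline solution needs. In addition, it finds these elements at depth $\Omega(n)$, while the offline solution finds its element at depth $O(n/r)$.

\subsection{Deterministic Algorithms}

\restate{thm:dlb}{For $r\le n/4$, every deterministic algorithm has competitive ratio at least $\min\{r^2,n\}/40$ against the dynamic optimum.}

\begin{proof}
Let $h=\lceil r/2\rceil$. The adversary works in \emph{phases}. When a phase starts at step $t$, the last $r$ elements of $\pi_t$ are declared \emph{alive}. An element dies as soon as the algorithm chooses a permutation in which its position is at most $n/2$.

At each step, once the algorithm has chosen its permutation, the adversary checks whether fewer than $h$ elements are alive or the phase already has $h$ requests. If so, a new phase starts at this step. It then requests all alive elements, padded to size $r$ with other elements at positions greater than $n/2$.

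A phase with $h$ requests has access cost at least $hn/2\ge rn/4$. In any other completed phase, at least $r-h+1\ge r/2$ elements move from a position greater than $3n/4$ to a position at most $n/2$. By $(\star)$, this costs at least $rn/8$. So the algorithm pays at least $rn/8$ in every completed phase.

The requests of a phase have $h$ elements in common, since at least $h$ elements are alive at its last request. Fix such a set of $h$ elements for each phase. The offline solution initially moves to a uniformly random permutation $\sigma$. In each phase it brings the earliest of the $h$ common elements to the front, serves each request at cost $1$, and then restores $\sigma$. This element has expected position $(n+1)/(h+1)\le2n/r+1$ in $\sigma$. So the expected cost of a phase is at most $4n/r+r$.

As the number of phases grows, we obtain a ratio of at least
\[
\frac{rn/8}{4n/r+r}=\frac{r^2n}{32n+8r^2}\ge\frac{\min\{r^2,n\}}{40}.\qedhere
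\]
\end{proof}

\subsection{Randomized Algorithms}

We now prove Theorem~\ref{thm:rlb}. The requests will all be covered by a hidden set $H$ of at most $n/q$ elements, where $q=\Theta(r)$ in part (a). The offline solution pays $O(n^2/q)$ once to bring $H$ to the front. The adversary then makes $q$ \emph{passes} over the universe. Each pass costs the offline solution only $O(n^2/q^2)$, since it just reorders $H$. Each pass also reveals enough new information about $H$ that the online algorithm must handle a constant fraction of all elements, at cost $\Omega(n^2)$.

\paragraph{Curves and Forcing Families.} Let $q\ge32$ be a power of two, let $\F$ be the field with $q$ elements, and fix $D\in\{1,2\}$. We use $D=1$ for part (a) and $D=2$ for part (b). Let $G=(\F\setminus\{0\})\times\F$.

A \emph{curve} is the graph $\{(\tau,g(\tau)):\tau\ne0\}\subseteq G$ of a polynomial $g$ of degree at most $D$. Its \emph{intercept} is $g(0)$. A curve has $q-1$ points, and two distinct curves share at most two points. There are $q^D$ curves with a given intercept, and the $q$ of them that have degree at most $1$ partition $G$.

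A family of subsets of $G$ is \emph{forcing for $c\in\F$} if
\begin{enumerate}[(i)]
\item each member meets every curve with intercept $c$, and
\item any $A\subseteq G$ that meets every member contains at least half of some curve with intercept $c$.
\end{enumerate}

\begin{lemma}\label{lem:forcing}
For every $c\in\F$ there is a forcing family with at most $Z$ members, where:
\begin{enumerate}[(a)]
\item for $D=1$ and $q\le r<2q$, we have $Z=q^{4q}$ and all members have size exactly $r$;
\item for $D=2$ and $s=\lceil4q\ln(2q)\rceil$, we have $Z=2^{s+1}q^2$ and all members have size at most $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A\subseteq G$ \emph{thin} if it contains less than half of every curve with intercept $c$. By the partition above, a thin set has $|G\setminus A|>|G|/2$. Property (ii) says that every thin set is disjoint from some member.

(a) Take all $r$-subsets of $G$ that satisfy (i). There are at most $(q^2)^r\le q^{4q}$ of them. Given a thin $A$, pick a point outside $A$ on each of the $q$ curves with intercept $c$. Since $|G|/2\ge r$, these points extend to an $r$-subset of $G\setminus A$.

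(b) Let $Y$ consist of $s$ independent uniform samples from $G$, and let $A$ be thin. With probability at least $2^{-s}$, $Y$ avoids $A$. Conditioned on this, the samples are independent and uniform in $G\setminus A$, and each lies on a given curve with intercept $c$ with probability at least $1/(2q)$. So (i) fails with conditional probability at most $q^2e^{-s/(2q)}\le1/2$.

Now draw $Z$ independent copies of $Y$ and keep those that satisfy (i). The probability that no kept copy avoids $A$ is at most $(1-2^{-s-1})^Z\le e^{-q^2}$. A union bound over the at most $2^{q^2}$ thin sets finishes the proof.
\end{proof}

\begin{lemma}\label{lem:johnson}
If $A\subseteq G$ and $|A|<q^2/64$, then fewer than $q/8$ curves have at least $(q-1)/4$ points in $A$.
\end{lemma}

\begin{proof}
Otherwise, take $K=q/8$ such curves. By inclusion--exclusion, $|A|\ge K(q-1)/4-2\binom K2\ge Kq/8=q^2/64$, a contradiction.
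\end{proof}

\paragraph{The Construction.} Let $d=q^2$ if $D=1$, and $d=2q$ if $D=2$. In both cases, the polynomial functions of degree at most $D$ on $\F^d$ form a space of dimension $\binom{d+D}{D}\ge q^2$. So we can fix points $x_1,\dots,x_{q^2}\in\F^d$ whose evaluation functionals are linearly independent. For a uniformly random polynomial $p$ in this space, the values $p(x_1),\dots,p(x_{q^2})$ are then independent and uniform. Assume that
\begin{equation}\label{eq:size}
n\ge q^{d+2}Z .
\end{equation}
Fix $B=\lfloor n/q^{d+1}\rfloor$ disjoint subsets of $U$, called \emph{clouds}, and identify each with $\F^d\times\F$. Together they contain at least $n/2$ elements.

There are $\Lambda=(q^d-1)/(q-1)$ lines through $x_i$. Choose a direction $v$ for each of them. The maps $(\tau,y)\mapsto(x_i+\tau v,y)$ then give $\Lambda$ disjoint copies of $G$ in a cloud. The graph of $p$ meets each copy in a curve with intercept $p(x_i)$.

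\emph{Batch $i$} of a cloud with polynomial $p$ requests, in each of these $\Lambda$ copies, all members of a fixed forcing family for $p(x_i)$, in a fixed order. The batch depends on $p$ only through $p(x_i)$. By (i), each of its requests meets the graph of $p$.

The request sequence consists of independent \emph{epochs}. At the start of an epoch, each cloud receives an independent, uniformly random polynomial. The epoch has $q$ passes. Pass $j$ visits the clouds one at a time and issues batches $(j-1)q+1,\dots,jq$ of the cloud being visited.

\paragraph{Bounding the Offline Cost.}

\begin{lemma}\label{lem:off}
Every epoch can be served offline at cost at most $3n^2/q$, from any starting permutation.
\end{lemma}

\begin{proof}
Let $H$ be the union of the graphs of the $B$ polynomials, so $|H|=Bq^d\le n/q$. First move $H$ to the first $|H|$ positions, at cost at most $n^2/q$. When a cloud is visited, move its $q^d$ elements of $H$ to the very front, at cost at most $q^d|H|$. The set $H$ continues to occupy the first $|H|$ positions. Over $q$ passes, these moves cost at most $q|H|^2\le n^2/q$.

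Each request now has access cost at most $q^d$, and there are at most $Bq^2\Lambda Z$ requests. Since $\Lambda\le q^d$, the total access cost is at most $nq^{d+1}Z$. By~\eqref{eq:size}, this is at most $n^2/q$.
\end{proof}

\paragraph{Bounding the Online Cost.}

\begin{lemma}\label{lem:on}
Let $\theta=n/2200$. Every deterministic online algorithm has expected cost at least $2\theta^2$ in every pass.
\end{lemma}

\begin{proof}
We \emph{mark} elements during the pass, starting with none. At step $t$, first mark all elements at positions at most $\theta$ in $\pi_t$. Then, if $S_t$ has no marked element, mark its first element in $\pi_t$. In this way every request is left with a marked element.

Each use of the second rule comes with an access cost greater than $\theta$. Among the elements marked by the first rule, all but at most $2\theta$ began the pass at a position greater than $2\theta$. So by $(\star)$, if $W$ elements are marked in total, the pass costs at least $\theta(W-2\theta)$. It remains to show that $\E W\ge4\theta$.

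Consider batch $i$ of some cloud, and condition on the polynomial values that determine all earlier batches of the sequence. This fixes the currently marked set, while $c=p(x_i)$ is still uniform. Suppose that at most a $1/256$ fraction of the cloud is marked. Then at most $q^{d-1}/4\le\Lambda/4$ of the $\Lambda$ copies of $G$ contain $q^2/64$ or more marked points.

Take any other copy. By Lemma~\ref{lem:johnson}, with probability at least $7/8$, every curve with intercept $c$ has fewer than $(q-1)/4$ marked points in this copy. After the batch, by (ii), one of these curves has at least $(q-1)/2$ marked points. Hence the expected number of elements of the cloud newly marked during the batch is at least
\[
\frac{3\Lambda}4\cdot\frac78\cdot\frac{q-1}4=\frac{21}{128}(q^d-1)\ge\frac{q^d}8 ,
\]
which is a $1/(8q)$ fraction of the cloud.

Let $\alpha$ be the fraction of the cloud that is marked at the end of the pass, and let $P=\Pr[\alpha\le1/256]$. Marks are never removed during the pass. So each of the cloud's $q$ batches starts with a marked fraction of at most $1/256$ with probability at least $P$, and therefore $\E\alpha\ge P/8$. Also $\E\alpha\ge(1-P)/256$. Together these give $\E\alpha\ge1/264$. Summing over the clouds, $\E W\ge n/528\ge4\theta$.
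\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rlb}]
By Lemmas~\ref{lem:off} and~\ref{lem:on}, an epoch costs every deterministic algorithm $\Omega(qn^2)$ in expectation, and can be served offline at cost $O(n^2/q)$. Let the number of epochs grow. By Yao's principle, the randomized competitive ratio is $\Omega(q^2)$ whenever~\eqref{eq:size} holds and the requests have at most $r$ elements.

Both claims are trivial for bounded $r$ or $\lambda$, respectively, so we may assume that these are large. For (a), take $D=1$ and let $q$ be the largest power of two not exceeding $r$. Then $q^{d+2}Z=q^{q^2+4q+2}\le r^{2r^2}\le n$.

For (b), take $D=2$. Both the request size $s$ and $\log(q^{d+2}Z)$ are $O(q\log q)$. So there is a power of two $q=\Omega(\lambda/\log\lambda)$ for which $s\le r$ and~\eqref{eq:size} holds.
\end{proof}

\section{A Randomized Algorithm for Large Requests}

\restate{thm:rub}{There is a randomized polynomial-time algorithm that is $O(\log^2n)$-competitive against the dynamic optimum, for requests of arbitrary size.}

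Following~\cite{BM23}, we view the list as a hierarchy of caches of geometrically growing size. We maintain these caches fractionally and then round them. Treating each cache separately, for example by~\cite{BBLS23}, would lose a further factor $\log r$. To avoid this, we describe each cache relative to the next larger one, in the spirit of the conditional probabilities used in~\cite{CL22}, and keep the ratios between them bounded.

\subsection{The Fractional Algorithm}

Assume $n\ge2$ and let $J=\lceil\log_2n\rceil$. For each element $e$ and each \emph{level} $0\le j<J$, keep a counter $z^j_e\in\{0,1,\dots,2^{j+1}\}$. A counter at its maximum value is \emph{full}. Initially all counters are full. Define
\[
x^j_e=\prod_{i=j}^{J-1}(1+2^{-i})^{-z^i_e},\qquad\text{so that}\qquad x^0_e\le x_e^1\le\dots\le x^J_e=1 .
\]
Since $(1+2^{-j})^{2^j}\ge2$, a full counter $z^j_e$ implies $x^j_e\le x^{j+1}_e/4$. Call level $j$ \emph{overloaded} if $x^j(U)>16\cdot2^j$. Initially no level is overloaded, and level $J$ never is.

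On request $S$, repeat the following two steps as long as $x^0(S)<1$.
\begin{enumerate}
\item \emph{Promotion.} For every $e\in S$, decrement the nonzero counter of $e$ with the smallest level. Such a counter exists because $x^0_e<1$.
\item \emph{Demotions.} While some level is overloaded, take the largest overloaded level $j$ and increment every counter of level $j$ that is not full.
\end{enumerate}
Let $x^j(t)$ denote the vector $x^j$ after $S_t$ has been processed. The \emph{fractional moving cost} is
\[
\Delta=\sum_t\sum_{j<J}2^j\|x^j(t)-x^j(t-1)\|_1 .
\]

\begin{lemma}\label{lem:frac}
Each request causes $O(n^2)$ promotions and demotions, and $\Delta\le64\,\dyn+O(n^2)$.
\end{lemma}

\begin{proof}
Let $e_t$ be the element with which the dynamic optimum serves $S_t$. Keep a reference list $\sigma$ that starts at $\pi_0$ and moves $e_t$ to the front just before $S_t$ is processed. Let $w_t$ be the position of $e_t$ in $\sigma$ before this move. The dynamic optimum is a list update solution for $e_1,e_2,\dots$, and Move-to-Front costs at most twice as much as any solution with the same initial list~\cite{ST85}. Hence $\sum_tw_t\le2\,\dyn$.

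We use the potential $\Phi+\Psi/4$, where
\[
\Phi=\sum_{j<J}\ \sum_{e:\,\sigma[e]\le2^j}z^j_e\qquad\text{and}\qquad\Psi=\sum_{j<J}2^jx^j(U).
\]
It is nonnegative, and it is $O(n^2)$ whenever no level is overloaded. Three kinds of events change it.

\emph{A move of $\sigma$.} No element other than $e_t$ enters a prefix of $\sigma$. So $\Phi$ grows by at most $\sum_{j:\,2^j<w_t}2^{j+1}\le4w_t$.

\emph{A promotion.} Suppose that the counter of $e$ at level $i$ is decremented. Before this, $x^0_e=\dots=x^i_e$, and each of these values is now multiplied by $1+2^{-i}$. This adds $\sum_{j\le i}2^{j-i}x^0_e\le2x^0_e$ to $\Psi$. In total, $\Psi$ grows by at most $2x^0(S_t)<2$. Since $\sigma[e_t]=1$, $\Phi$ drops by at least $1$. So the potential drops by at least $1/2$.

\emph{A demotion at level $j$.} Level $j+1$ is not overloaded, so the elements with $z^j_e$ full contribute at most $x^{j+1}(U)/4\le8\cdot2^j$ to $x^j(U)$. The other elements therefore contribute more than $8\cdot2^j$, and each of them loses at least a $2^{-j-1}$ fraction of its value. Thus $x^j(U)$ drops by at least $4$, and $\Psi$ drops by at least $4\cdot2^j$. Meanwhile $\Phi$ grows by at most $2^j$. So the potential does not increase.

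It follows that a request causes $O(n^2)$ promotions. It also causes $O(n^2)$ demotions, since each of them lowers $\Psi$ by at least $4$. The total number of promotions is at most $8\sum_tw_t+O(n^2)\le16\,\dyn+O(n^2)$.

Promotions only increase the values $x^j_e$, and demotions only decrease them. So $\Delta$ is at most the total variation of $\Psi$. This is at most the initial value of $\Psi$ plus twice its total increase, and each promotion increases $\Psi$ by less than $2$.
\end{proof}

\subsection{Rounding}

We use the rounding scheme of~\cite{FKNPS21}. Let $\gamma=\lceil\ln n\rceil$. At the start, draw independent uniform thresholds $\xi_e\in[0,1]$ for $e\in U$. Let $C_j(t)=\{e:\xi_e\le\gamma x^j_e(t)\}$. Then $C_0(t)\subseteq\dots\subseteq C_J(t)=U$, and $\E|C_j(t)|\le16\gamma2^j$.

The \emph{rank} of $e$ at time $t$ is the least $j$ with $e\in C_j(t)$. Let $\rho_t$ list the elements by rank, breaking ties by a fixed order. The algorithm serves $S_t$ with $\pi_t=\rho_{t-1}$.

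\begin{lemma}\label{lem:rround}
We have $\E[\rho_t(S_t)]\le16\gamma+1$ for every $t$, and $\sum_t\E[\dkt(\rho_{t-1},\rho_t)]\le32\gamma^2\Delta$.
\end{lemma}

\begin{proof}
After $S_t$ is processed, $x^0(S_t)\ge1$. So $S_t$ misses $C_0(t)$ with probability at most $e^{-\gamma}\le1/n$. Otherwise $\rho_t(S_t)\le|C_0(t)|$. This proves the first claim.

Consider two elements that $\rho_{t-1}$ and $\rho_t$ order differently, and let $k$ be the largest of their ranks at the two times. If each of them had rank $k$ at both times or at neither, their order would not change. So one of them, $e$, has rank $k$ at exactly one of the two times. This means that $k\ge1$ and $e\in C_{k-1}(t-1)\,\triangle\,C_{k-1}(t)$. The other element lies in $C_k(t)$.

The vectors $x^j(t)$ do not depend on the thresholds, so events concerning different elements are independent. Therefore
\[
\E[\dkt(\rho_{t-1},\rho_t)]\le\sum_{k=1}^J\gamma\|x^{k-1}(t)-x^{k-1}(t-1)\|_1\cdot16\gamma2^k .
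\]
Summing over $t$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rub}]
A swap changes an access cost by at most $1$, so $\rho_{t-1}(S_t)\le\rho_t(S_t)+\dkt(\rho_{t-1},\rho_t)$. The initial move to $\rho_0$ costs at most $n^2$. By Lemma~\ref{lem:rround}, the expected total cost is at most $(16\gamma+1)m+64\gamma^2\Delta+n^2$. By Lemma~\ref{lem:frac} and $m\le\dyn$, this is $O(\log^2n)\cdot\dyn+O(n^2\log^2n)$.

By Lemma~\ref{lem:frac}, each request takes polynomially many arithmetic operations, and the values $x^j_e$ are rationals of polynomial length.
\end{proof}

\section{Concluding Remarks}

As a function of $r$, the competitive ratio of online MSSC is now known in all four settings. Against the static optimum, it is $2r$ for deterministic algorithms and arbitrarily close to $1$ for randomized ones. Against the dynamic optimum, it is $\Theta(r^2)$ for both.

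One asymptotic gap remains. For $n<r^{2r^2}$, our bounds on the randomized dynamic ratio differ by a factor $O(\log^2\lambda)$, and we do not know whether $\Theta(\min\{r,\log n\}^2)$ is the answer throughout. The loss has a specific source. Linear polynomials allow requests of size $O(q)$, but need $q^2$ variables. Quadratic polynomials need only $O(q)$ variables, but our forcing requests for them have size $\Theta(q\log q)$.

It would also be interesting to find the corresponding bounds for multiple intents re-ranking, where each request must be covered by several of its elements.

\begin{thebibliography}{FKNPS21}
\small
\bibitem[BB00]{BB00} A.~Blum and C.~Burch. On-line learning and the metrical task system problem. \emph{Machine Learning}, 39(1), 2000.
\bibitem[BBLS23]{BBLS23} S.~Bhattacharya, N.~Buchbinder, R.~Levin and T.~Saranurak. Chasing positive bodies. In \emph{FOCS}, 2023. arXiv:2304.01889.
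\bibitem[BBT23]{BBT23} M.~Basiak, M.~Bienkowski and A.~Tatarczuk. An improved deterministic algorithm for the online min-sum set cover problem. In \emph{WAOA}, 2023. arXiv:2306.17755.
\bibitem[BLM13]{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[BM23]{BM23} M.~Bienkowski and M.~Mucha. An improved algorithm for online min-sum set cover. In \emph{AAAI}, 2023. arXiv:2209.04870.
\bibitem[CL22]{CL22} C.~Coester and J.~R.~Lee. Pure entropic regularization for metrical task systems. \emph{Theory of Computing}, 18, 2022.
\bibitem[DN26]{DN26} I.~Doron-Arad and J.~Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.
\bibitem[FKKSV20]{FKKSV20} D.~Fotakis, L.~Kavouras, G.~Koumoutsos, S.~Skoulakis and M.~Vardas. The online min-sum set cover problem. In \emph{ICALP}, 2020. arXiv:2003.02161.
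\bibitem[FKNPS21]{FKNPS21} D.~Fotakis, P.~Kostopanagiotis, V.~Nakos, G.~Piliouras and S.~Skoulakis. On the approximability of multistage min-sum set cover. In \emph{ICALP}, 2021. arXiv:2107.13344.
\bibitem[FLPS20]{FLPS20} D.~Fotakis, T.~Lianeas, G.~Piliouras and S.~Skoulakis. Efficient online learning of optimal rankings: dimensionality reduction via gradient descent. In \emph{NeurIPS}, 2020. arXiv:2011.02817.
\bibitem[FLT04]{FLT04} U.~Feige, L.~Lov\'asz and P.~Tetali. Approximating min sum set cover. \emph{Algorithmica}, 40(4), 2004.
\bibitem[HLMT26]{HLMT26} G.~Hoppenworth, Y.~Long, S.~Mahabadi and J.~Tarnawski. Hardness of online directed Steiner network. arXiv:2609.22605, 2026.
\bibitem[KG98]{KG98} J.~Kleinberg and M.~X.~Goemans. The Lov\'asz theta function and a semidefinite programming relaxation of vertex cover. \emph{SIAM Journal on Discrete Mathematics}, 11(2), 1998.
\bibitem[Lev26]{Lev26} R.~Levin. An $\tilde\Omega(\log n\log m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.20610, 2026.
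\bibitem[Sha12]{Sha12} S.~Shalev-Shwartz. Online learning and online convex optimization. \emph{Foundations and Trends in Machine Learning}, 4(2), 2012.
\bibitem[ST85]{ST85} D.~D.~Sleator and R.~E.~Tarjan. Amortized efficiency of list update and paging rules. \emph{Communications of the ACM}, 28(2), 1985.
\end{thebibliography}

\end{document}
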